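\documentclass[12pt,reqno]{article}
\usepackage{times,amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{propn}{Proposition}
\newtheorem{lem}{Lemma}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\numberwithin{equation}{section}

\newcommand{\BC}{\mathbb C}
\newcommand{\BZ}{\mathbb Z}
\newcommand{\ii}{\mathrm i}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fm}{\mathfrak m}
\newcommand{\ft}{\mathfrak t}
\newcommand{\CB}{\mathcal B}
\newcommand{\CE}{\mathcal E}
\newcommand{\CU}{\mathcal U}
\newcommand{\CY}{\mathcal Y}
\newcommand{\Wa}{W_{\mathrm a}}
\newcommand{\reg}{\mathrm{reg}}
\newcommand{\cl}[1]{\langle #1\rangle}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\SL}{SL}
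\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Li}{Li}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}
\title{The Global Riemann-Hilbert Problem\\ for Higher-Rank Mathieu Opers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\centerline{\bf Abstract}
\begin{quote}{\small
Baerman, Ravazzini and Teschner have constructed Mathieu opers of rank $N$ with prescribed monodromy from a non-linear integral equation, for small coupling and for exponents in a restricted region. We solve this Riemann-Hilbert problem for every monodromy, every complex coupling and every simple group. The solutions are labelled by the coroot lattice. At non-zero coupling they are the branches of one analytic function of the exponents. We determine its monodromy group, which consists of all permutations of the lattice that agree with an element of the affine Weyl group outside a finite set. For $\SL(N)$ and non-resonant exponents, all but finitely many solutions are obtained by iterating the integral equation on a suitable contour. The Yang-Yang function of the Toda chain continues to a generating function for the whole space of opers.}
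\end{quote}

\tableofcontents

\section{Introduction}

Baerman, Ravazzini and Teschner \cite{BRT} have related the closed Toda chain to a Riemann-Hilbert problem for opers on the twice-punctured sphere. They solve this problem by means of a non-linear integral equation, and deduce that the Yang-Yang function of the chain is the generating function of opers, as predicted in \cite{NS,NRS}. Their construction is local: it produces one solution, for small coupling and a restricted set of monodromies. This paper treats the global problem.

\subsection{Riemann-Hilbert Problem for Arbitrary Monodromy and Coupling}

After a rescaling of $z$, the opers of \cite{BRT} take the form
\begin{equation}\label{scalar}
\prod_{j=1}^N(z\partial_z-t_j)\,\chi(z)=\kappa\,(z+z^{-1})\,\chi(z)\,,\qquad \sum_{j=1}^Nt_j=0\,.
\end{equation}
The coupling is $q=\kappa^2=(-1)^N(\Lambda/\hbar)^{2N}$, and the symmetric functions of the $t_j$ are the accessory parameters. The Stokes data of \eqref{scalar} are functions of the monodromy eigenvalues \cite[Proposition 3]{BRT}. The problem is therefore the following.
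\begin{quote}
(RH) {\it Given $q$, and given $\sigma\in\BC^N$ with $\sum_j\sigma_j=0$, find the accessory parameters for which the monodromy of \eqref{scalar} has eigenvalues $e^{2\pi\ii\sigma_1},\dots,e^{2\pi\ii\sigma_N}$.}
\end{quote}
The existence result behind \cite{BRT} comes from \cite{KT}. It assumes that $\Lambda$ is small, that $|\Re\sigma_j|<1/2$, and that the set $\{\ii\sigma_j\}$ is invariant under complex conjugation. We remove all of these assumptions. We also replace $\SL(N)$ by any simple, simply connected group $G$.
\begin{quote}
(A) {\it For every $G$, $q$ and $\sigma$, the problem {\rm(RH)} has infinitely many solutions. Counted with multiplicity, they are labelled by the coroot lattice $Q^\vee$, and the solution with label $\lambda$ is asymptotic to $t=\sigma+\lambda$.}
\end{quote}
Resonant exponents, for which $\sigma_j-\sigma_k\in\BZ$ for some $j\neq k$, are included.

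\subsection{All Solutions as Branches of One Function}

For $q=0$ the solutions are $t=\sigma+\lambda$, and no loop in the space of exponents permutes them. Any non-zero coupling changes this as much as the asymptotics in (A) allow.
\begin{quote}
(B) {\it For $q\neq0$, analytic continuation along loops in the space of exponents realizes exactly those permutations of the solutions that move finitely many of them. Loops in the space of monodromy eigenvalues realize exactly those permutations that agree with an element of the affine Weyl group outside a finite set.}
\end{quote}
In particular, at fixed $q\ne 0$, a single solution determines all others by continuation in $\sigma$.

\subsection{Integral Equation and Yang-Yang Function}

For $G=\SL(N)$ we obtain global versions of the constructions of \cite{BRT}.
\begin{quote}
(C) {\it For every $q\neq 0$ and every non-resonant $\sigma$, all but finitely many solutions of {\rm(RH)} are obtained by iterating a single non-linear integral equation. The Yang-Yang function continues analytically to all solutions, and it is everywhere the generating function of opers.}
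\end{quote}
We also describe the Yang-Yang function at resonant opers, where the coefficients of its expansion in $q$ have poles. We do not construct an integral equation or a Yang-Yang function for other groups, and our bounds on radii of convergence are not claimed to be optimal.

\subsection{Further Connections}

For $N=2$, equation \eqref{scalar} is Mathieu's equation, and (A) is a classical property of the Hill discriminant. That the bands of a Hill operator with open gaps are branches of one function of the quasi-momentum goes back to Kohn \cite{Kohn}. Continuation of the Mathieu eigenvalues in the coupling is discussed in \cite[\S28.7]{DLMF}. The resummation of the poles of the $\mathrm{SU}(2)$ instanton series into branch cuts was studied in \cite{GMS}. For Heun's equation, the preprint \cite{Heun} suggests that accessory parameters with the same monodromy eigenvalues are related by continuation in the exponent, at least when the expansion parameter is small. Statement (B) proves this property for Mathieu opers of all ranks and all non-zero couplings. In higher rank, the recent work \cite{BGR} uses the Yang-Yang description of the connection coefficients, and notes that it is expected to hold in the region where the integral equation or the instanton sum converges.

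Our proof of (A) combines a resolvent estimate of the type used by Henrici \cite{Hen} with a counting argument familiar from Sturm-Liouville theory \cite{PT}. The additional point is that the coupling becomes negligible at infinity in {\it every} direction of the space of accessory parameters, including those in which some of the $t_j$ stay close together. The contour used for (C) follows the pole prescription of \cite{NS}. The connections for general $G$ have, at both punctures, the type of singularity studied in \cite{FG}.

\subsection{Summary of Contents}

Section \ref{sec:review} records what we use from \cite{KT,BRT}. Section \ref{sec:opers} introduces the opers and states (A), (B) and (C) precisely, as Theorems \ref{thmA}, \ref{thmB} and \ref{thmC}. They are proved in Sections \ref{sec:RH}, \ref{sec:mon} and \ref{sec:YY}. The position of the branch points is computed in Appendix \ref{app}.

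\section{Integral Equation of the Closed Toda Chain}\label{sec:review}

The results of this section are needed only for Theorem \ref{thmC}. In the notation of \cite{BRT} we have $\delta_j=-\ii\hbar\sigma_j$ and $\tau_j=-\ii\hbar t_j$. Their spectral parameter is $-\ii\hbar s$, and their integration variable is $-\ii\hbar(s+\frac12)$. Set
\[
g(s)=\frac{q}{P(s)P(s+1)}\,,\qquad P(s)=\prod_{j=1}^N(s-\sigma_j)\,.
\]
For real $\delta$ the integral equation of \cite{NS,KT} reads
\begin{equation}\label{line}
\log\frac{X(s)}{g(s)}=\int\frac{ds'}{2\pi\ii}\,\frac{2\log(1+X(s'))}{1-(s-s')^2}\,,
\end{equation}
where the contour is the line $\Re s=-\frac12$, oriented upwards. The kernel has $L^1$-norm one, so iteration converges when $\sup|g|$ is small. Write $\varphi=\log(1+X)$ as $\varphi_++\varphi_-$, with $\varphi_+$ holomorphic to the right of the contour and $\varphi_-$ to the left, both decaying. By Cauchy's formula, \eqref{line} is equivalent to
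\begin{equation}\label{NLIE}
X(s)=g(s)\exp\big(\varphi_+(s+1)+\varphi_-(s-1)\big)\,.
\end{equation}
A solution defines accessory parameters and a Yang-Yang function by
\begin{align}
\sum_jt_j^k&=\sum_j\sigma_j^k+k\int\frac{ds}{2\pi\ii}\,\big(s^{k-1}-(s+1)^{k-1}\big)\varphi(s)\,,\qquad 1\le k\le N,\label{sums}\\
\CY&=\frac{\ii N}{\hbar}\log\frac{\hbar}{\Lambda}\sum_j\delta_j^2+\sum_{j,k}\varpi(\delta_j-\delta_k)
+\ii\hbar\int\frac{ds}{2\pi\ii}\Big(\frac{\varphi}{2}\log\frac Xg+\Li_2(-X)\Big),\label{YY}
\end{align}
where $\varpi'(\delta)=\log\Gamma(1+\ii\delta/\hbar)$. We use three facts from \cite{KT} and \cite[Sections 2 and 5, Appendix A]{BRT}.
\begin{itemize}
\item[(F1)] For distinct real $\delta_j$ and small $\Lambda>0$, the accessory parameters \eqref{sums} solve (RH).
\item[(F2)] Gutzwiller's solutions $Q^\pm(s)$ of the Baxter equation are entire in $s$, in the accessory parameters and in $\log\Lambda$. Neither vanishes identically on a progression $s+\BZ$. Their Wronskian $\mathcal W(s)$ is a nowhere vanishing function times $\prod_j\sin\pi(s-\sigma_j)$, where the $\sigma_j$ are the exponents of \eqref{scalar}. Hence $Q^+=\zeta_jQ^-$ on $\sigma_j+\BZ$ with $\zeta_j\in\BC^\times$. The $\zeta_j$ are the connection coefficients between the Floquet bases at $0$ and $\infty$.
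\item[(F3)] In the situation of (F1), and for suitable branches of the logarithms, $\CY$ satisfies the equation that characterizes the generating function of opers,
\begin{equation}\label{gen}
d\CY=\sum_j\log\zeta_j\,d\delta_j\,.
\end{equation}
\end{itemize}

\section{Mathieu Opers for Simple Groups}\label{sec:opers}

\subsection{The Monodromy Map}

Let $G$ be a simple, simply connected complex group of rank $r$ and Coxeter number $h$, with Lie algebra $\fg$ and Cartan subalgebra $\ft$. Let $W$ be the Weyl group, $Q^\vee$ the coroot lattice and $\Wa=W\ltimes Q^\vee$. Choose Chevalley generators $e_i,f_i$, put $f=\sum_if_i$, and fix a root vector $e_\theta$ for the highest root $\theta$. The Mathieu opers are the connections
\begin{equation}\label{oper}
\nabla=z\partial_z-\big(t+f+\kappa(z+z^{-1})\,e_\theta\big)\,,\qquad t\in\ft\,.
\end{equation}
For $\SL(N)$ we take $e_\theta=E_{1N}$ and recover \eqref{scalar}. For $w\in W$, the elements $t+f$ and $wt+f$ are conjugate under the positive unipotent subgroup \cite{Kos}, which fixes $e_\theta$. The oper thus depends only on the image $E=[t]$ of $t$ in $\fc=\ft/W\simeq\BC^r$.

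The semisimple part of the monodromy along $|z|=1$ is conjugate to $\exp(2\pi\ii\sigma)$ for some $\sigma\in\ft$. The image $\cl\sigma$ of $\sigma$ in $\fm=\ft/\Wa$ is well defined, and the fundamental characters identify $\fm$ with $\BC^r$. We obtain a holomorphic map
\[
\mu_q:\fc\to\fm\,.
\]
The substitution $z\to-z$ shows that it depends on $\kappa$ only through $q=\kappa^2$. This dependence is holomorphic, and $\mu_0[t]=\cl t$. The problem (RH) is the equation
\begin{equation}\label{RH}
\mu_q(E)=\cl\sigma\,.
\end{equation}
The multiplicity of an isolated solution is the local degree of $\mu_q$ there.

We use the $W$-invariant norm $\|t\|=\max_\beta|\beta(t)|$, where $\beta$ runs over the roots, and write $d$ for the induced distances on $\fc$ and $\fm$. Non-zero vectors of $Q^\vee$ have norm at least $1$. Put
\[
\varrho(\sigma)=\min\big\{1,\ \min_\beta\dist(\beta(\sigma),\BZ)\big\}\,.
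\]
We call $\sigma$ {\it regular}, or non-resonant, if $\varrho(\sigma)>0$. Stabilizers in $\Wa$ are generated by reflections, so $\sigma$ is regular exactly when its stabilizer is trivial. The regular loci are denoted $\ft^\reg$ and $\fm^\reg$. The letters $c$ and $C$ denote positive constants that depend only on $G$ and the chosen root vectors, and may change from line to line.

\subsection{Main Results}

\begin{thm}\label{thmA}
Let $q\in\BC$ and $\sigma\in\ft$ be arbitrary.
\begin{itemize}
\item[\rm(a)] The solutions of \eqref{RH} form an infinite discrete set. Listed with multiplicity, they can be labelled $E_\lambda$, $\lambda\in Q^\vee$, in such a way that
\begin{equation}\label{asym}
d\big(E_\lambda,[\sigma+\lambda]\big)=O\big(\|\lambda\|^{-1/(4h)}\big)\,,\qquad\lambda\to\infty\,.
\end{equation}
\item[\rm(b)] For regular $\sigma$, the solution $\CE(\sigma,q)$ with $\CE(\sigma,0)=[\sigma]$ is given by a power series in $q$ that converges for
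\begin{equation}\label{range}
|q|<c\,\varrho(\sigma)^{4h}\,(1+\|\sigma\|)\,.
\end{equation}
For every $q$ we have $E_\lambda=\CE(\sigma+\lambda,q)$ for all but finitely many $\lambda$.
\end{itemize}
\end{thm}

Let $\fm^\circ\subset\fm^\reg$ be the complement of the critical values of $\mu_q$, and let $\ft^\circ$ be its preimage in $\ft$. We will see that both sets are open, dense and connected, and that $\mu_q$ is a covering over $\fm^\circ$. Choose $\sigma_0\in\ft^\circ$ and label the fibre over $\cl{\sigma_0}$ as in Theorem \ref{thmA}. The monodromy group $\Gamma$ of the covering then acts on $Q^\vee$. So does $\Wa$, by affine maps. A permutation is called {\it finitary} if it moves finitely many points.

\begin{thm}\label{thmB}
Let $q\ne0$. Then $\Gamma$ is the group of all permutations of $Q^\vee$ that agree with an element of $\Wa$ outside a finite set. The permutations induced by loops in $\ft^\circ$ are exactly the finitary ones.
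\end{thm}

For $q=0$ the group is $\Wa$, so the hypothesis is necessary. To state the last result, let $G=\SL(N)$ and let $\sigma$ be regular. Let $\mathcal C_\sigma$ be the union of the clockwise circles of radius $\varrho(\sigma)/4$ around the points $\sigma_j+m$, with $1\le j\le N$ and $m=0,1,2,\dots$. For a function $\varphi$ on $\mathcal C_\sigma$, let $\varphi_-$ be the sum of the principal parts of its Laurent expansions on all these circles, and let $\varphi_+=\varphi-\varphi_-$. With these definitions, \eqref{NLIE} is an integral equation on $\mathcal C_\sigma$.

\begin{thm}\label{thmC}
Let $G=\SL(N)$ and $\Lambda\in\BC^\times$, and fix a value of $\log\Lambda$.
\begin{itemize}
\item[\rm(a)] In the range \eqref{range}, with $c$ small enough, the iteration of \eqref{NLIE} on $\mathcal C_\sigma$ converges, and \eqref{sums}, integrated over $\mathcal C_\sigma$, gives $\CE(\sigma,q)$. Applied at the points $\sigma+\lambda$, it therefore yields all but finitely many solutions of {\rm(RH)}, for every regular $\sigma$ and every $\Lambda$.
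\item[\rm(b)] The complex manifold $\CB=\{(E,\sigma)\in\fc\times\ft^\reg\,|\,\mu_q(E)=\cl\sigma\}$ is connected. The function \eqref{YY}, defined initially for large real $\delta$, continues analytically along every path in $\CB$, and \eqref{gen} holds everywhere.
\item[\rm(c)] Near any oper $E_0\in\fc$, resonant or not, every branch of $\CY$ has the form $\CY_0(E)+2\pi\ii\sum_jm_j\delta_j$, with $m_j\in\BZ$ and with $\CY_0$ holomorphic at $E_0$.
\end{itemize}
\end{thm}

\section{Solution of the Riemann-Hilbert Problem}\label{sec:RH}

Theorem \ref{thmA} rests on the following estimate, which is uniform in the direction of $E$.

\begin{propn}\label{prop:est}
If $0<\ep\le1$ and $|q|\le c\,\ep^{4h}(1+\|E\|)$, then $d\big(\mu_q(E),\mu_0(E)\big)<\ep$.
\end{propn}

\subsection{Floquet Exponents: Proof of Proposition \ref{prop:est}}

We prove a slightly more general statement, which is used again in Appendix \ref{app}. Fix a Hermitian norm $|\cdot|$ on $\fg$ for which the root decomposition is orthogonal.

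\begin{lem}\label{lem:res}
Let $f'$ be the sum of some of the $f_i$, let $Z\in\fg$, and let $\cl\sigma$ be the monodromy class of $z\partial_z-t-f'-(z+z^{-1})Z$. Let $0<\ep\le1$. Then $d(\cl\sigma,\cl t)<\ep$ in each of the following cases:
\begin{itemize}
\item[\rm(i)] $|Z|^2\le c\,\ep^{4h}$;
\item[\rm(ii)] $Z=\kappa e_\theta$, with $|\theta(t)|\ge2$ and $|\kappa|^2\le c\,\ep^{4h}|\theta(t)|$.
\end{itemize}
\end{lem}

\begin{proof}
On $L^2(S^1,\fg)$ consider the operators
\[
L_0=z\partial_z-\ad t\,,\qquad F=\ad f'\,,\qquad K=(z+z^{-1})\ad Z\,,\qquad L=L_0-F-K\,.
\]
For every root $\beta$, the adjoint representation has a flat section with multiplier $e^{-2\pi\ii\beta(\sigma)}$. Multiplying it by $z^{\beta(\sigma)}$ shows that $\beta(\sigma)$ is an eigenvalue of $L$. The operator $L_0$ is diagonal, and its spectrum $\Sigma$ is the union of $\BZ$ and the sets $\beta(t)+\BZ$.

The set of numbers $|x-\beta(t)|\le2$, with $x\in\Sigma$ and $\beta$ a root, has at most $n_0$ elements, where $n_0$ depends only on $G$. Put $\eta=\ep/(4n_0)$. We can then choose $\ep'\in(0,\ep)$ such that each circle $|s-\beta(t)|=\ep'$ has distance at least $\eta$ from $\Sigma$.

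We claim that $L-s$ is invertible whenever $\dist(s,\Sigma)\ge\eta$. The resolvent $R_0=(L_0-s)^{-1}$ has norm at most $\eta^{-1}$. It preserves the height grading of $\fg$, which $F$ lowers by one, so $(R_0F)^{2h-1}=0$. Hence
\[
R_1:=(L_0-F-s)^{-1}=BR_0=R_0B'\,,\qquad \|B\|,\|B'\|\le C\eta^{2-2h}\,,
\]
where $B=\sum_k(R_0F)^k$ and $B'=\sum_k(FR_0)^k$. It remains to invert $1-KR_1$. In case (i) we have $\|KR_1\|\le C|Z|\eta^{1-2h}<1$ if $c$ is small.

In case (ii), write $K=K_++K_-$ with $K_\pm=\kappa z^{\pm1}\ad e_\theta$. The relation $[L_0,K_\pm]=(\pm1-\theta(t))K_\pm$ gives
\[
R_0K_\pm R_0=\frac{K_\pm R_0-R_0K_\pm}{\pm1-\theta(t)}\,,\qquad\text{so}\qquad\|R_0KR_0\|\le\frac{C|\kappa|}{\eta\,|\theta(t)|}\,.
\]
Therefore $(KR_1)^2=KB\,(R_0KR_0)\,B'$ has norm at most $C|\kappa|^2\eta^{3-4h}/|\theta(t)|$. This is less than $1$ if $c$ is small, and the claim follows.

Now replace $Z$ by $aZ$ with $0\le a\le1$, which preserves the hypotheses. The distance $d(\cl\sigma,\cl t)$ is continuous in $a$ and vanishes at $a=0$. Suppose that it equals $\ep'$ for some $a$. Then $\sigma$ can be chosen with $\|\sigma-t\|=\ep'$, so $|\beta(\sigma)-\beta(t)|=\ep'$ for some root $\beta$. The eigenvalue $\beta(\sigma)$ of $L$ then has distance at least $\eta$ from $\Sigma$, contradicting the claim. The distance thus stays below $\ep'$.
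\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:est}]
The long roots span $\ft^*$, and all of them are $W$-conjugate to $\theta$. We can therefore choose the representative $t$ of $E$ with $\|t\|\le C|\theta(t)|$. Apply case (ii) of the lemma if $|\theta(t)|\ge2$, and case (i) otherwise.
\end{proof}

\subsection{Counting the Solutions: Proof of Theorem \ref{thmA}}\label{sec:count}

We use Rouch\'e's principle in the following form. Let $\Omega\subset\fc$ be open and bounded, and suppose that \eqref{RH} has no solution on $\partial\Omega$ as $(q,\sigma)$ varies in a connected set. The solutions in $\Omega$ then form a compact analytic subset of $\BC^r$, hence a finite set, and their number, counted with multiplicity, is constant.

At $q=0$ this number is
\begin{equation}\label{count}
\#\{\lambda\in Q^\vee\,|\,[\sigma+\lambda]\in\Omega\}\,.
\end{equation}
Indeed, for regular $\sigma$ the points $[\sigma+\lambda]$ are distinct simple solutions, and there are no others. The general case follows by moving $\sigma$ slightly.

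\begin{proof}
(a) Choose $\rho\in(0,1]$ such that distinct points of the orbit $\Wa\sigma$ have distance at least $4\rho$. For $p\in\Wa\sigma$, let $B_p\subset\fc$ be the open ball of radius $\rho$ around $[p]$. Two such balls are equal or have disjoint closures. Outside their union, $d(\mu_0(E),\cl\sigma)\ge\rho$. By Proposition \ref{prop:est} there is $T$ such that
\begin{equation}\label{far}
d\big(\mu_{q'}(E),\mu_0(E)\big)<\rho/2\qquad\text{for}\quad\|E\|\ge T,\quad|q'|\le|q|\,.
\end{equation}
For these couplings, every solution with $\|E\|\ge T$ lies in one of the $B_p$.

Let $\Omega$ be the union of $\{\|E\|<T\}$ with the finitely many $B_p$ that meet $\{\|E\|\le T\}$. The boundaries of $\Omega$ and of the remaining balls lie in $\{\|E\|\geq T\}$ and are disjoint from all the $B_p$. They therefore contain no solutions for $|q'|\le|q|$. So the number of solutions in $\Omega$, and in each remaining ball, is given by \eqref{count}, and there are no other solutions. In each of these regions we label the solutions by the vectors $\lambda$ counted in \eqref{count}. For $E\in B_p$ we have $d(E,[p])=d(\mu_0(E),\cl\sigma)$. If $E$ is a solution, this equals $d(\mu_0(E),\mu_q(E))$, and Proposition \ref{prop:est} gives \eqref{asym}.

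(b) Let $\sigma$ be regular. We first check that $\|w\sigma-\sigma\|\ge\varrho(\sigma)/|W|$ for $1\neq w\in\Wa$. Suppose not, and let $k\le|W|$ be the order of the linear part of $w$. Then $w^k$ is a translation of norm less than $1$, so $w^k=1$. The centroid of $\sigma,w\sigma,\dots,w^{k-1}\sigma$ is then a fixed point of $w$ at distance less than $\varrho(\sigma)$ from $\sigma$. This is impossible, since all such points are regular.

We may thus take $\rho=\varrho(\sigma)/(4|W|)$. In the range \eqref{range}, Proposition \ref{prop:est} excludes solutions on $\partial B_\sigma$. Hence $B_\sigma$ contains exactly one solution $\CE(\sigma,q)$, and it is simple. By the implicit function theorem it is holomorphic in $(\sigma,q)$. Since $\varrho(\sigma+\lambda)=\varrho(\sigma)$, any given $q$ lies in the range \eqref{range} at $\sigma+\lambda$ for all but finitely many $\lambda$. For large $\lambda$, both $E_\lambda$ and $\CE(\sigma+\lambda,q)$ are the unique solution in $B_{\sigma+\lambda}$.
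\end{proof}

\begin{rem}
Part (a) remains true if $z+z^{-1}$ in \eqref{oper} is replaced by any holomorphic function $V$ on $\BC^\times$, so the poles at $0$ and $\infty$ may have any order. In the proof of Lemma \ref{lem:res} one uses $[L_0,K]=\kappa\,zV'(z)\ad e_\theta-\theta(t)K$, which gives $\|R_0KR_0\|=O(|\kappa|\eta^{-2}/|\theta(t)|)$. The counting argument is the same, with $\kappa$ as the deformation parameter.
\end{rem}

\section{Branch Points and Monodromy Group}\label{sec:mon}

In this section $q\neq0$ is fixed. We first bound $\Gamma$ from above. We then locate branch points near a resonance, and show that the transpositions around them generate enough.

\subsection{The Covering and Its Behaviour at Infinity}\label{sec:cover}

Let $\sigma$ be regular, and let $U\subset\fm^\reg$ be the ball of radius $\rho/2$ around $\cl\sigma$. By \eqref{far}, the count of Section \ref{sec:count} applies to every point of $U$ with the same regions. Hence $\mu_q^{-1}(U)$ consists of a part in $\Omega$, which maps to $U$ properly with finite fibres, and of infinitely many sheets which map to $U$ biholomorphically. It follows that the critical values form a nowhere dense analytic subset of $\fm^\reg$, and that $\mu_q$ is a covering over $\fm^\circ$. Removing a nowhere dense analytic subset does not disconnect a complex manifold, and $\mu_q$ is open because its fibres are discrete. So $\fm^\circ$, $\ft^\circ$ and $\mu_q^{-1}(\fm^\circ)$ are connected. In particular {\it $\Gamma$ is transitive}.

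Along a path in $\ft^\circ$ the function $\varrho$ is bounded below. For all but finitely many $\lambda$, the solution $\CE(\sigma+\lambda,q)$ is therefore defined along the whole path. Thus continuation preserves all but finitely many labels, and we are free to move the base point.

A loop in $\fm^\circ$ lifts to a path from $\sigma_0$ to $w\sigma_0+\nu$, with unique $w\in W$ and $\nu\in Q^\vee$, and every pair $(w,\nu)$ occurs. Since $\CE$ is $W$-invariant, the loop acts on all but finitely many labels by
\begin{equation}\label{affine}
\lambda\mapsto w^{-1}(\lambda+\nu)\,.
\end{equation}
The maps \eqref{affine} make up $\Wa$. Such a map is finitary only if $w=1$ and $\nu=0$, that is, if the lifted path is closed. To prove Theorem \ref{thmB}, {\it it remains to show that $\Gamma$ contains all transpositions}.

\subsection{The Monodromy Map Near a Resonance}\label{sec:local}

Fix a long simple root $\alpha$, put $\fa=\ker\alpha$, and write the elements of $\ft$ as $y+\frac x2\alpha^\vee$ with $y\in\fa$ and $x\in\BC$. Real and imaginary parts refer to the real span of the coroots. Let $T$ be large. For $r\ge2$ put
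\[
\CU=\{y\in\fa\,|\,\Im\beta(y)>T\text{ for all positive roots }\beta\ne\alpha\}\,,
\]
and let $n\ge0$ be an integer. The set $\CU$ is non-empty, convex and invariant under real translations in $\fa$. For $r=1$ put $\CU=\{0\}$ and let $n\ge T$.

Consider $p=y+\frac n2\alpha^\vee$ with $y\in\CU$. An element of $\Wa$ whose linear part is neither $1$ nor the reflection $s_\alpha$ moves $\Im p$ by more than $T$. The other elements move $p$ by a vector of $Q^\vee$. So the stabilizer of $p$ is generated by the reflection in the hyperplane $\alpha=n$, and all other points of the orbit have distance at least $1$ from $p$. On the ball of radius $\frac12$ around $\cl p$ in $\fm$ we may therefore use as coordinates
\[
u=(\alpha(\sigma)-n)^2\qquad\text{and the $\fa$-component of }\sigma\,.
\]
Let $D(p)$ be the set of $t=y'+\frac x2\alpha^\vee$ with $|x-n|<\frac18$ and $\|y'-y\|<\frac18$. By Proposition \ref{prop:est}, on $D(p)$ the map $\mu_q$ has the form
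\begin{equation}\label{local}
(x,y')\mapsto\big((x-n)^2+O(\ep),\ y'+O(\ep)\big)\,,\qquad\ep=\|p\|^{-1/(4h)}\,,
\end{equation}
with constants depending on $q$. By Cauchy's estimates, the derivatives of the error terms are also $O(\ep)$ after shrinking $D(p)$ by one half. For $n=0$ the coordinates on $\fc$ are $(x^2,y')$, and \eqref{local} shows that $\mu_q$ is unramified there.

For $n\ge1$ the set $D(p)$ embeds in $\fc$. Setting the second component of \eqref{local} equal to $y$ and solving for $y'$, we obtain
\[
u=F_n(x,y)=(x-n)^2+O(\ep)\,.
\]
Put $b=1/50$. By Rouch\'e's theorem, $\partial_xF_n$ has exactly one zero in $|x-n|<2b$, and it is simple. We call the corresponding critical value $\gamma_n(y)$. It is holomorphic on $\CU$ and satisfies
\begin{equation}\label{decay}
\gamma_n(y)=O\big((n+\|y\|)^{-1/(4h)}\big)\,.
\end{equation}
For $|u|\le b^2$ the equation $F_n(x,y)=u$ has exactly two solutions in $|x-n|<2b$. They coincide only for $u=\gamma_n(y)$, and they are exchanged when $u$ goes around this value.

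\begin{lem}\label{lem:gap}
\begin{itemize}
\item[\rm(a)] Let $r\ge2$, and let $v\in\fa$ be real with $\beta(v)>0$ for all positive roots $\beta\ne\alpha$. There is $A\ne0$ such that, for all $n\ge1$ and $\nu\in\fa$,
\[
\lim_{\ell\to+\infty}\ell^{\,2h-4}\,\gamma_n(\ii\ell v+\nu)=\begin{cases}-4qA^2,&n=1,\\0,&n\ge2.\end{cases}
\]
\item[\rm(b)] For $r=1$ we have $\gamma_n=-4q^n\,n^{-2}\,((n-1)!)^{-4}\,(1+o(1))$ as $n\to\infty$.
\end{itemize}
\end{lem}

The proof is given in Appendix \ref{app}.

\subsection{Transpositions: Proof of Theorem \ref{thmB}}

Write $\lambda\sim\lambda'$ if $\lambda=\lambda'$ or if $\Gamma$ contains the transposition of $\lambda$ and $\lambda'$. This is a $\Gamma$-invariant equivalence relation. Since $\Gamma$ is transitive, all classes have the same cardinality. It therefore suffices to find a class with finite complement, for then it is the only class.

\begin{proof}[Proof for $r\ge2$]
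(i) {\it Critical values.} Let $\sigma=y+\frac\xi2\alpha^\vee$ with $y\in\CU$ and $|\xi-1|\le b$. The function $\|\Im\sigma\|$ is continuous on $\fm$, so it is bounded on the image of any compact subset of $\fc$. If $T$ is large, all solutions of \eqref{RH} therefore have large norm. By Proposition \ref{prop:est}, each of them is close to a point $[\sigma+\lambda]$.

Put $n(\lambda)=1+\alpha(\lambda)$, and let $\lambda_\fa$ be the $\fa$-component of $\lambda$, which is real. Then $\sigma+\lambda$ lies within $b$ of
\[
p_\lambda=y+\lambda_\fa+\tfrac12n(\lambda)\,\alpha^\vee\,.
\]
The only $W$-equivalences between distinct points of this form are $s_\alpha p_\lambda=p_{\lambda-n(\lambda)\alpha^\vee}$, and these reverse the sign of $n(\lambda)$. So the fibre splits into the local pieces of Section \ref{sec:local}, one for each $\lambda$ with $n(\lambda)\ge0$. In all of these pieces $u=(\xi-1)^2$. On the disc $|u|\le b^2$ at fixed $y$, there is thus one simple branch point
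\begin{equation}\label{branch}
u=\gamma_{n(\lambda)}(y+\lambda_\fa)
\end{equation}
for each $\lambda$ with $n(\lambda)\ge1$, and there are no others. By \eqref{decay}, these points lie in $|u|<b^2$ and accumulate only at $u=0$.

(ii) {\it Separating the branch points.} Let $\lambda\in Q^\vee\cap\fa$, so that $n(\lambda)=1$. By Lemma \ref{lem:gap}(a), the function $y\mapsto\gamma_1(y+\lambda)$ is not identically zero, and it differs from every function \eqref{branch} with $n\ge2$. It also differs from $\gamma_1(y+\lambda')$ for every other $\lambda'\in Q^\vee\cap\fa$. Otherwise $\gamma_1$ would have a non-zero real period, and \eqref{decay} would force $\gamma_1\equiv0$.

We have found countably many non-zero holomorphic functions on the connected set $\CU$: the $\gamma_1(y+\lambda)$ and their differences with the other functions \eqref{branch}. Choose $y_0\in\CU$ at which none of them vanishes. As base point take $\sigma_0=y_0+\frac{1+b}2\alpha^\vee$. For each $\lambda\in Q^\vee\cap\fa$, there is a loop in the $u$-disc that encloses $\gamma_1(y_0+\lambda)$, but neither $0$ nor any other branch point. It exchanges the two solutions in $D(p_\lambda)$ and fixes all others. These two solutions are close to $[\sigma_0+\lambda]$ and $[\sigma_0+\lambda-\alpha^\vee]$. Hence
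\begin{equation}\label{rel}
\lambda\sim\lambda-\alpha^\vee
\end{equation}
for all large $\lambda$ in the infinite set $Q^\vee\cap\fa$.

(iii) {\it Moving the transpositions.} Fix a basis of $Q^\vee$. By Section \ref{sec:cover}, $\Gamma$ contains permutations that agree outside a finite set with the translations by the basis vectors and their negatives, and with the elements of $W$. The complement of a large box in $Q^\vee\simeq\BZ^r$ is connected under unit steps, because $r\ge2$. Translating \eqref{rel} step by step, we find that it holds for all but finitely many $\lambda\in Q^\vee$. Applying $W$, we get $\lambda\sim\lambda-\beta^\vee$ for all long roots $\beta$ and all but finitely many $\lambda$. The coroots of the long roots generate $Q^\vee$. So every sufficiently large $\lambda$ is equivalent to its translates by the basis vectors. All points outside a large box then belong to one class.
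\end{proof}

\begin{proof}[Proof for $r=1$]
Identify $m\alpha^\vee\in Q^\vee$ with $m\in\BZ$, and write $t=\frac x2\alpha^\vee$ and $\sigma=\frac\xi2\alpha^\vee$. For large $x$ with $\dist(x,\BZ)\ge b$, Proposition \ref{prop:est} and Cauchy's estimates give $d\xi/dx=1+o(1)$. Apart from finitely many, the critical points of $\mu_q$ are therefore those of Section \ref{sec:local}. Their critical values are $u=\gamma_n$, in the chart at $\xi=0$ for even $n$ and in the chart at $\xi=1$ for odd $n$.

By Lemma \ref{lem:gap}(b), for large $n$ the numbers $|\gamma_n|$ are non-zero and decrease strictly to $0$. So for large $n$ the value $\gamma_n$ is isolated and belongs to only one critical point. A loop around it exchanges the two solutions with $x$ close to $n$, and fixes all others. The labels of these solutions are $m$ and $-m$ if $n=2m$, and they are $m$ and $-m-1$ if $n=2m+1$. Thus $-m\sim m\sim-m-1\sim m+1$ for all large $m$, and we again have a class with finite complement.
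\end{proof}

\section{Integral Equation and Generating Function}\label{sec:YY}

We return to $G=\SL(N)$, for which $h=N$.

\subsection{Arbitrary Exponents: Proof of Theorem \ref{thmC}(a)}

\begin{proof}
(i) {\it Convergence.} Write $\varrho=\varrho(\sigma)$. On the circle of radius $\varrho/4$ with centre $a$, expand a function $\varphi$ in powers of $4(s-a)/\varrho$, and let $\|\varphi\|_a$ be the sum of the moduli of the coefficients. This norm is submultiplicative. Let $\|\varphi\|_1$ be the sum of these norms over all circles of $\mathcal C_\sigma$.

The points $\sigma_j+m$, $m\in\BZ$, have mutual distances at least $\varrho$. A principal part at one of them therefore has smaller norm on the circle around any other than on its own. It follows that, on each circle of $\mathcal C_\sigma$,
\[
\|\varphi_+(s+1)+\varphi_-(s-1)\|_a\le2\|\varphi\|_1\,.
\]
On the ball $\|X\|_1\le\frac12$ we have $\|\varphi\|_1\le\log2$, and the map $X\mapsto\varphi$ has Lipschitz constant $2$. So the right side of \eqref{NLIE} has norm at most $4\|g\|_1$ and Lipschitz constant at most $16\|g\|_1$. If $\|g\|_1\le1/32$, it is a contraction of the ball. The fixed point is then holomorphic in $q$, and $\|X\|_a\le4\|g\|_a$.

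For $a=\sigma_j+m$, estimating each factor of $g$ gives
\[
\|g\|_a\le C|q|\,\varrho^{-2N}\prod_{k=1}^N\big(1+|a-\sigma_k|\big)^{-2}\,.
\]
The factor with $k=j$ is $(1+m)^{-2}$. There is always some $k$ with $|a-\sigma_k|\ge\|\sigma\|/2$, and this $k$ differs from $j$ if $m<\|\sigma\|/2$. Summing separately over $m<\|\sigma\|/2$ and $m\geq\|\sigma\|/2$, we get
\[
\|g\|_1\le C|q|\,\varrho^{-2N}(1+\|\sigma\|)^{-1}\,.
\]
This is at most $1/32$ in the range \eqref{range}, if $c$ is small. Since $\|X\|_a=O(m^{-2N})$, the integrals \eqref{sums} over $\mathcal C_\sigma$ converge and are holomorphic in $q$.

(ii) {\it Identification with $\CE$.} Expand \eqref{NLIE} in powers of $q$. By induction, each coefficient of $X$ and of $\varphi$ is a rational function of $s$ of order $O(s^{-2N})$, with poles in $\bigcup_j(\sigma_j+\BZ)$, and it depends holomorphically on $\sigma\in\ft^\reg$. For such a function, $\varphi_-$ is the sum of the principal parts at the points $\sigma_j+m$ with $m\ge0$.

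If $\sigma$ is purely imaginary, these are exactly the poles to the right of the line $\Re s=-\frac12$. The equations on the line and on $\mathcal C_\sigma$ then give the same series for $X$, and the same series \eqref{sums}. By (F1), this is the Taylor series of $\CE(\sigma,q)$. The Taylor coefficients on both sides are holomorphic on the connected set $\ft^\reg$, and they agree at its purely imaginary points. Hence they agree everywhere. The last assertion of (a) now follows from Theorem \ref{thmA}(b).
\end{proof}

\subsection{The Yang-Yang Function: Proof of Theorem \ref{thmC}(b) and (c)}

\begin{proof}
(b) The projection of $\CB$ to $\fc$ is a covering of the open set $\mu_q^{-1}(\fm^\reg)$, so $\CB$ is a complex manifold. The part of $\CB$ that lies over $\ft^\circ$ is dense. By Theorem \ref{thmB}, loops in $\ft^\circ$ act transitively on its fibre. Hence $\CB$ is connected.

For real $\delta$ we have $\sup|g|\le C|q|(1+\|\sigma\|)^{-2}$ on the line. If the $\delta_j$ are distinct and $\|\sigma\|$ is large enough, the iteration of \eqref{line} therefore converges for the given $\Lambda$, for all $\Lambda$ of smaller modulus, and for all nearby complex $\delta$. Its solution is holomorphic in $\delta$ and $q$. By the identity theorem, (F1) and (F3) hold at the given $\Lambda$, on a non-empty open subset of $\CB$.

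By (F2), the $\zeta_j$ are nowhere vanishing holomorphic functions on $\CB$. The holomorphic two-form $\sum_jd\log\zeta_j\wedge d\delta_j$ vanishes on the open subset just found, and so on all of $\CB$. Thus $\sum_j\log\zeta_j\,d\delta_j$ is a closed one-form on the universal cover of $\CB$. Its primitive is the continuation of $\CY$.

(c) Choose representatives $a_1,\dots,a_l$ of the distinct zeros of $\mathcal W(s;E_0)$ modulo $\BZ$, in such a way that $Q^-(a_k;E_0)\ne0$. This is possible by (F2), and then $Q^+(a_k;E_0)\ne0$ as well. Let $H_k(s;E)$ be a branch of $\log(Q^+/Q^-)$ near $(a_k,E_0)$. The one-form
\[
\omega=\ii\hbar\sum_{k=1}^l\oint_{a_k}\frac{ds}{2\pi\ii}\,H_k(s;E)\,d_E\log\mathcal W(s;E)\,,
\]
with small counterclockwise circles, is holomorphic on a ball around $E_0$. At points with regular exponents, the residue theorem gives $\omega=\sum_j\log\zeta_j\,d\delta_j$ for a particular choice of the logarithms. So $\omega$ is closed by (b), and $\omega=d\CY_0$ with $\CY_0$ holomorphic on the ball. Any other choice of logarithms adds $2\pi\ii\sum_jm_j\,d\delta_j$ with integers $m_j$. Comparison with \eqref{gen} gives the claim, after absorbing a constant into $\CY_0$.
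\end{proof}

\appendix

\section{Position of the Branch Points}\label{app}

For $G=\SL(2)$, $t=\frac x2\alpha^\vee$ and $z=e^{2\ii\phi}$, the oper is Mathieu's equation
\begin{equation}\label{mathieu}
-\chi''-8\kappa\cos(2\phi)\,\chi=x^2\chi\,.
\end{equation}
Its exponent $\sigma=\frac\xi2\alpha^\vee$ satisfies $\xi=x+4\kappa^2/(x(1-x^2))+O(\kappa^4)$ for $x\notin\BZ$ \cite[\S28.15]{DLMF}. The function $(\xi-n)^2$ is holomorphic near $(x,\kappa)=(n,0)$, so for $n\ge1$
\begin{equation}\label{first}
(\xi-n)^2=(x-n)^2+\kappa^2m_n(x)+O(\kappa^4)\,,\qquad m_n(x)=\frac{8(x-n)}{x(1-x^2)}\,.
\end{equation}
Note that $m_1(1)=-4$, while $m_n(n)=0$ for $n\ge2$.

\subsection{Proof of Lemma \ref{lem:gap}(a)}

We reduce the oper to \eqref{mathieu} with a small effective coupling. Let $p=\ii\ell v+\nu+\frac n2\alpha^\vee$ and $t\in D(p)$, so that $t/\ell\to\ii v$. All estimates below are uniform on $D(p)$. We write $e_\alpha,f_\alpha$ for the Chevalley generators attached to $\alpha$.

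\begin{proof}
(i) {\it Rescaling.} Conjugate \eqref{oper} by the element of the torus that multiplies each root space $\fg_\beta$ by $\ell^{-\mathrm{ht}\,\beta}$. The connection matrix becomes
\[
\ell\,(t/\ell+f)+\kappa\,\ell^{\,1-h}(z+z^{-1})\,e_\theta\,.
\]
Let $\mathfrak u$ be the sum of the $\fg_{-\beta}$ over the positive roots $\beta\ne\alpha$. For $\tau\in\ft$ near $\ii v$, the map $\ad\tau$ is invertible on $\mathfrak u$. By induction on the height there is thus $k(\tau)\in\exp\mathfrak u$, holomorphic in $\tau$, with $\Ad k(\tau)\,(\tau+f)=\tau+f_\alpha$.

Conjugate by $k(t/\ell)$ and then by $\ell^{\,\alpha^\vee/2}$. The second conjugation multiplies $e_\alpha$ by $\ell$ and $f_\alpha$ by $\ell^{-1}$. Since $\alpha$ is long, it multiplies all other root spaces by at most $\ell^{1/2}$. The connection matrix is now
\begin{equation}\label{reduced}
t+f_\alpha+(z+z^{-1})Z\,,\qquad Z=\kappa\,\ell^{\,2-h}\big(A\,e_\alpha+O(\ell^{-1/2})\big)\,,
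\end{equation}
where $A$ is the coefficient of $e_\alpha$ in $\Ad k(\ii v)\,e_\theta$.

(ii) {\it $A$ is not zero.} By invariance of the Killing form, $A$ is a non-zero multiple of the $\fg_{-\theta}$-component of $Y=\Ad k(\ii v)^{-1}f_\alpha$. Because $\alpha(v)=0$, the element $f_\alpha$ commutes with $\ii v+f_\alpha$. So $Y$ commutes with $\ii v+f$. Its components $Y_j$ of height $-j$ therefore satisfy
\[
Y_1=f_\alpha\,,\qquad Y_j=(-\ad\ii v)^{-1}[f,Y_{j-1}]\,,\quad j\ge2\,.
\]
Here $-\ad\ii v$ acts on $\fg_{-\beta}$ by $\ii\beta(v)$, with $\beta(v)>0$. We use Lusztig's canonical basis of the adjoint representation, see \cite{Geck}. It contains root vectors $b_\beta$ such that $[f_i,b_\beta]$ is a positive multiple of $b_{\beta-\alpha_i}$ whenever $\beta-\alpha_i$ is a root.

Up to a non-zero overall factor, the $\fg_{-\theta}$-component of $Y$ is thus a sum of positive terms. There is one term for each chain of roots that leads from $\alpha$ to $\theta$ by adding simple roots. Such a chain exists, since every positive root other than $\theta$ can be raised by a simple root. Hence $A\ne0$.

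(iii) {\it Comparison with Mathieu's equation.} Regard $Z$ in \eqref{reduced} as a free parameter. By Lemma \ref{lem:res}(i) with $\ep=\frac14$, the monodromy class lies in the chart of Section \ref{sec:local} for all $Z$ in a ball that does not depend on $\ell$. The coordinate $u$, and the difference between the $\fa$-components of $\sigma$ and $t$, are uniformly bounded holomorphic functions of $Z$ on this ball. They are even, by the substitution $z\to-z$, so their gradients are $O(|Z|)$.

Put $\kappa'=\kappa A\,\ell^{\,2-h}$, which tends to zero because $h\ge3$. Replacing the actual $Z$ by $\kappa'e_\alpha$ changes the two functions by $O(\kappa'^2\ell^{-1/2})$. For $Z=\kappa'e_\alpha$ the connection takes values in the direct sum of $\fa$ and the subalgebra $\mathfrak{sl}_2$ of $\alpha$. The $\fa$-components of $\sigma$ and $t$ are then equal, and $u$ is given by \eqref{first} with $\kappa'$ in place of $\kappa$. This expression does not involve the $\fa$-component of $t$. We conclude that
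\[
F_n(x,\ii\ell v+\nu)=(x-n)^2+\kappa'^2m_n(x)+o(\kappa'^2)\,,
\]
uniformly for $|x-n|\le2b$. The critical point is $x=n+O(\kappa'^2)$. The critical value is therefore $\kappa'^2m_n(n)+o(\kappa'^2)$, as claimed.
\end{proof}

\subsection{Proof of Lemma \ref{lem:gap}(b)}

We use the following theorem of Anahtarci and Djakov \cite{AD}, which extends the formula of Harrell and Avron-Simon \cite{AS} to complex coefficients. For $a\in\BC^\times$ and large $n$, the operator $-\partial_\phi^2+2a\cos2\phi$ on $[0,\pi]$ has two eigenvalues close to $n^2$, periodic for even $n$ and antiperiodic for odd $n$. Their difference is $\pm8(a/4)^n((n-1)!)^{-2}(1+o(1))$.

\begin{proof}
In \eqref{mathieu} we have $a=-4\kappa$. The square roots $x_n^\pm$ of the two eigenvalues are the two zeros of $F_n$. Hence
\[
x_n^+-x_n^-=\pm\frac{4\kappa^n}{n\,((n-1)!)^2}\,(1+o(1))\,.
\]
Since $F_n=(x-n)^2+o(1)$, we have $F_n=(x-x_n^+)(x-x_n^-)(1+o(1))$ uniformly on $|x-n|\le2b$. The critical value is therefore $-\frac14(x_n^+-x_n^-)^2(1+o(1))$.
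\end{proof}

\end{document}
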